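\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Br}{\mathcal{B}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\title[Rigidity of unicritical parabolic germs]{A short proof of rigidity for unicritical parabolic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lomonaco and Mukherjee that a unicritical polynomial is determined, up to affine conjugacy, by the conformal class of its parabolic germ. The proof uses only classical function theory and treats all parabolic parameters at once. It also shows that any two polynomials with conformally conjugate parabolic germs are polynomial semiconjugates of a common polynomial.
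\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A holomorphic germ, other than the identity, that fixes a point with multiplier $1$ will be called \emph{parabolic}. \'Ecalle and Voronin \cite{Ec,Vor} classified these germs up to conformal conjugacy and found that the classes depend on infinitely many parameters. One therefore expects a parabolic germ of a polynomial to remember a great deal about the polynomial. For unicritical polynomials it remembers everything.

\begin{theorem}[Rigidity of Unicritical Parabolic Germs]\label{main}
For $i=1,2$, let $f_i(z)=z^{d_i}+c_i$ with $d_i\geq 2$, let $n_i\geq 1$, and let $z_i$ be a fixed point of multiplier $1$ of the iterate $f_i^{\circ n_i}$. If the germ of $f_1^{\circ n_1}$ at $z_1$ is conformally conjugate to the germ of $f_2^{\circ n_2}$ at $z_2$, then $d_1=d_2$, and $f_1$ is affinely conjugate to $f_2$.
\end{theorem}

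Taking $d_1=d_2$, with $c_i$ a root or co-root of a hyperbolic component of period $n_i$ and $z_i$ the characteristic parabolic point, we obtain the theorem of Lomonaco and Mukherjee \cite[Theorem~1.1]{LM}. The version with two degrees is due to Inou and Mukherjee \cite{IM2}.

Both known proofs first enlarge the domain of the conjugacy. Extended horn maps show that it can be made to match the critical orbits. It is then continued over a Fatou component and across its boundary, until it conjugates two polynomial-like maps; at satellite roots, \cite{LM} does this by way of parabolic-like maps. The method of \cite{IM1,IM2} then applies Inou's extension theorem \cite{In} and concludes with the decomposition theory of Ritt and Engstrom.

The proof below needs none of these tools. It rests on two lemmas. Lemma~\ref{global} says that polynomials $P_1,P_2$ with conjugate parabolic germs satisfy $h_i\circ g=P_i\circ h_i$ for some non-constant polynomials $g,h_1,h_2$. Here $g$ is the map induced by $P_1\times P_2$ on the Riemann surface of the conjugacy. This construction, and the idea of uniformizing the surface, are due to Inou \cite[Theorem~2]{In}. He applies them to polynomial-like maps. Ji and Xie \cite[\S 2]{JX}, whose outline we follow, point out that it suffices for the domain of the conjugacy to contain a repelling fixed point (so that the surface is not hyperbolic) and two points with the same image (so that $\deg g\geq2$). Our observation is that \emph{the parabolic fixed point alone serves both purposes}. There is thus no need to enlarge the domain, or to know anything about critical orbits. In particular, Lemma~\ref{global} holds for arbitrary polynomials, as predicted in the introduction of \cite{IM2}.

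Lemma~\ref{rigidity} deduces the affine conjugacy from the two semiconjugacies. Such functional equations have a general theory based on Ritt's theorems (see \cite{MS,Pa}). We avoid it by a direct argument: the zeros of $f_1^{\circ a}\circ h_1$ and $f_2^{\circ b}\circ h_2$ coincide for suitable $a$ and $b$, so these two polynomials are proportional.

Section~\ref{prelim} lists the textbook theorems that we use. Section~\ref{branches} recalls, with proofs, the classical Riemann surface of branches of plane curves. The two lemmas and Theorem~\ref{main} are proved in Section~\ref{proof}.

\section{Preliminaries}\label{prelim}

We write $f^{\circ n}$ for iterates and $f^n$ for powers. A \emph{conformal germ} is a holomorphic germ with non-zero derivative.

By the uniformization theorem, a connected non-compact Riemann surface whose universal cover is not the unit disk is isomorphic to $\C$ or $\C^*$ \cite[\S\S 1--2]{Mi}. By Picard's theorem, in any punctured neighborhood of an essential singularity, a holomorphic function takes every complex value infinitely often, with at most one exception.

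Let $P$ be a polynomial of degree $\delta\geq2$. Its filled Julia set $K(P)$, the set of points with bounded orbit, is compact and infinite, and $P^{-1}(K(P))=K(P)$. B\"ottcher's theorem gives $R>1$ and a conformal isomorphism $\psi$ from $\{|w|>R\}$ onto a punctured neighborhood of infinity, with $\psi(\infty)=\infty$ and $P(\psi(w))=\psi(w^\delta)$ \cite[\S 9]{Mi}.

If $P$ has a fixed point of multiplier $1$, then the orbit of some critical point converges to it without landing on it \cite[Theorem~10.15]{Mi}. When $P$ is an iterate of $f(z)=z^d+c$, the $f$-orbit of every critical point of $P$ contains $0$. Hence, under the hypotheses of Theorem~\ref{main}, \emph{the orbit of $0$ under $f_i$ is infinite}.

\section{Branches of plane curves}\label{branches}

The material of this section goes back to Puiseux and Weierstrass; see \cite{We}. It amounts to constructing the Riemann surface of an analytic function with its algebraic branch points filled in.

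\begin{definition}\textbf{(Branches)}
A \emph{branch} is the class $[\beta]$ of an injective holomorphic germ $\beta:(\C,0)\to\C^2$, up to precomposition with conformal germs fixing $0$. We allow $\beta'(0)=0$. The set of branches is denoted by $\Br$, and $\pi:\Br\to\C^2$ sends $[\beta]$ to its \emph{center} $\beta(0)$.
\end{definition}

\begin{lemma}\label{puiseux}
\textup{(a)} Every non-constant holomorphic germ $\gamma:(\C,0)\to\C^2$ factors holomorphically as $\beta\circ\rho$, with $\beta$ injective and $\rho:(\C,0)\to(\C,0)$.

\textup{(b)} If two injective germs satisfy $\beta_1(s_k)=\beta_2(t_k)$ for non-zero $s_k,t_k\to0$, then $[\beta_1]=[\beta_2]$.
\end{lemma}

\begin{proof}
(a) After changing the parameter, and exchanging the coordinates if necessary, $\gamma(t)=(\xi+t^m,v(t))$. The $m$-th roots of unity $\zeta$ with $v(\zeta t)\equiv v(t)$ form a group, say of order $e$, and so $\gamma(t)=\beta(t^e)$ with $\beta$ holomorphic. For the other $m$-th roots of unity, $v(\zeta t)\neq v(t)$ for all small $t\neq0$. Hence $\beta$ is injective.

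(b) In the same way we may write $\beta_i(t)=(\xi+t^{m_i},v_i(t))$. Then $s_k^{m_1}=t_k^{m_2}$, so along a subsequence $s_k=\tau_k^{m_2}$ and $t_k=\zeta\tau_k^{m_1}$ for a fixed root of unity $\zeta$. By the identity theorem, $\beta_1(\tau^{m_2})\equiv\beta_2(\zeta\tau^{m_1})$. On a small punctured disk the left side is $m_2$-to-one and the right side is $m_1$-to-one. Thus $m_1=m_2$ and $\beta_1(s)\equiv\beta_2(\zeta s)$.
\end{proof}

An injective holomorphic map $\beta$ from a disk to $\C^2$ defines a branch $\widehat\beta(t)=[\beta(t+\cdot)]$ at each point $t$ of the disk, and $\pi\circ\widehat\beta=\beta$.

\begin{lemma}\label{lift}
The maps $\widehat\beta$ are local parametrizations that make $\Br$ a (disconnected) Riemann surface, on which $\pi$ is holomorphic. Every non-constant holomorphic map $\gamma$ from a connected Riemann surface to $\C^2$ has a unique holomorphic lift $\widehat\gamma$ to $\Br$ with $\pi\circ\widehat\gamma=\gamma$.
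\end{lemma}

\begin{proof}
Each $\widehat\beta$ is injective. If $\widehat\beta_1(s)=\widehat\beta_2(t)$, then $\beta_1=\beta_2\circ\rho$ near $s$ for a conformal germ $\rho$, and so $\widehat\beta_1=\widehat\beta_2\circ\rho$ near $s$. Thus we have a holomorphic atlas. If $[\beta_1]$ and $[\beta_2]$ have no disjoint neighborhoods, then $\widehat\beta_1(s_k)=\widehat\beta_2(t_k)$ for some $s_k,t_k\to0$. The centers agree, so $s_k=0$ exactly when $t_k=0$. Either this happens for some $k$, or Lemma~\ref{puiseux}(b) applies; in both cases $[\beta_1]=[\beta_2]$. Hence $\Br$ is Hausdorff.

Near a point $s$, the lifts of $\gamma$ are the maps $\widehat\beta\circ\rho$ with $\gamma=\beta\circ\rho$ and $\rho(s)=0$. One exists by Lemma~\ref{puiseux}(a), and its value $[\beta]$ at $s$ is determined by $\gamma$, by Lemma~\ref{puiseux}(b). So the local lifts are unique and fit together.
\end{proof}

\section{Proof of the Theorem}\label{proof}

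We begin with the algebraic step, which is the only one that uses unicriticality.

\begin{lemma}[Rigidity of Semiconjugacies]\label{rigidity}
For $i=1,2$, let $f_i(z)=z^{d_i}+c_i$ with $d_i\geq2$, and assume that the orbit of $0$ under $f_i$ is infinite. Suppose that non-constant polynomials $g,h_1,h_2$ satisfy
\[
h_i\circ g=f_i^{\circ n_i}\circ h_i\qquad(i=1,2)
\]
for some $n_1,n_2\geq1$. Then $d_1=d_2$, and $f_1$ is affinely conjugate to $f_2$.
\end{lemma}

\begin{proof}
For $j\geq0$ put $A_j=f_1^{\circ j}\circ h_1$ and $B_j=f_2^{\circ j}\circ h_2$. By the chain rule,
\begin{equation}\label{chain}
A_j'=d_1^{\,j}\,(A_0\cdots A_{j-1})^{d_1-1}\,h_1',\qquad
B_j'=d_2^{\,j}\,(B_0\cdots B_{j-1})^{d_2-1}\,h_2'.
\end{equation}
Let $C$ be the finite set of zeros of $h_1'h_2'$. Since $0$ is not periodic under $f_1$, the polynomials $A_j$ have pairwise disjoint zero sets. Hence $A_j$ has no zero in $C$ when $j$ is large, and by \eqref{chain} every zero of any $A_j$ outside $C$ is simple. The same holds for the $B_j$.

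\begin{claim}
Let $t\notin C$ and $A_a(t)=0$. Then $d_1=d_2=:d$, and there is $b\geq0$ such that $B_b(t)=0$ and $\deg A_a/\deg B_b$ is a quotient of two integers coprime to $d$.
\end{claim}

For $kn_1>a$, the points $h_1(g^{\circ k}(t))=f_1^{\circ(kn_1-a)}(0)$ are pairwise distinct. So we can fix such a $k$ with $g^{\circ k}(t)\notin C$. Near $g^{\circ k}(t)$ we have $h_2=\chi\circ h_1$ for a conformal germ $\chi$. Composing with $g^{\circ k}$ gives
\begin{equation}\label{chi}
B_{kn_2}=\chi\circ A_{kn_1}\qquad\text{near }t.
\end{equation}
By \eqref{chain}, $t$ is a critical point of $A_{kn_1}$, hence of $B_{kn_2}$. By \eqref{chain} again, $B_b(t)=0$ for some $b<kn_2$. Now
\[
A_{kn_1}=f_1^{\circ(kn_1-a-1)}\bigl(A_a^{d_1}+c_1\bigr),\qquad
B_{kn_2}=f_2^{\circ(kn_2-b-1)}\bigl(B_b^{d_2}+c_2\bigr),
\]
and every iterate of $f_i$ is conformal at $c_i$, because the orbit of $c_i$ avoids $0$. Therefore \eqref{chi} becomes
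\[
B_b^{d_2}=\theta\bigl(A_a^{d_1}\bigr)\qquad\text{near }t,
\]
where $\theta$ is a conformal germ fixing $0$. As $t$ is a simple zero of both $A_a$ and $B_b$, we get $d_1=d_2=d$. Writing $\theta(w)=w\,u(w)^d$, with the appropriate choice of the holomorphic root $u$, we obtain $B_b=A_a\,u(A_a^d)$ near $t$.

Consider the irreducible algebraic curve
\[
\Gamma=\{(A_a(s),B_b(s)):s\in\C\}\subset\C^2 .
\]
It contains the points $(x,x\,u(x^d))$ for $x$ in a small disk about $0$, and the set of these points is invariant under multiplication by $\omega=e^{2\pi i/d}$. The irreducible curves $\Gamma$ and $\omega\Gamma$ thus share infinitely many points, so they are equal. Write $\deg A_a/\deg B_b=p/q$ in lowest terms. Then $B_b^p$ and $A_a^q$ have the same degree, so $y^p/x^q$ has a finite non-zero limit as $(x,y)\to\infty$ in $\Gamma$. Replacing $(x,y)$ by $(\omega x,\omega y)$ shows that $\omega^{p-q}=1$. Hence $d$ divides $p-q$. Since $p$ and $q$ are coprime, both are coprime to $d$. This proves the claim.

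\smallskip

The claim applies to every zero of $A_a$ when $a$ is large, so $d_1=d_2=d$. We have
\[
\frac{\deg A_a}{\deg B_b}=d^{\,a-b}\,\frac{\deg h_1}{\deg h_2},
\]
and this is a quotient of integers coprime to $d$ for only one value $r$ of $a-b$. Thus, for large $a$, every zero of $A_a$ is a zero of $B_{a-r}$. Exchanging the roles of $f_1$ and $f_2$ gives the converse. All these zeros are simple, so $B_{a-r}=\lambda_aA_a$ with $\lambda_a\in\C^*$. Computing $B_{a+1-r}$ in two ways, we find
\[
\lambda_{a+1}\bigl(A_a^d+c_1\bigr)=\lambda_a^dA_a^d+c_2 .
\]
Hence $\lambda_{a+1}c_1=c_2$ and $\lambda_{a+1}=\lambda_a^d$ for all large $a$. Since $c_1\neq0$, the sequence $\lambda_a$ is eventually equal to $\lambda=c_2/c_1$, and $\lambda^d=\lambda$. Therefore $f_2(\lambda z)=\lambda f_1(z)$.
\end{proof}

The second lemma produces the semiconjugacies directly from the germs.

\begin{lemma}[From Germs to Semiconjugacies]\label{global}
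For $i=1,2$, let $P_i$ be a polynomial of degree at least $2$ with a fixed point $z_i$ of multiplier $1$. If the germs of $P_1$ at $z_1$ and of $P_2$ at $z_2$ are conformally conjugate, then there are non-constant polynomials $g,h_1,h_2$ with $h_i\circ g=P_i\circ h_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $\phi$ be a conformal germ with $\phi(z_1)=z_2$ and $\phi\circ P_1=P_2\circ\phi$, and let $F(x,y)=(P_1(x),P_2(y))$.

\medskip
\noindent\textbf{Step 1: The Riemann surface of $\phi$.}
The map $\beta(z)=(z,\phi(z))$ is injective on a disk about $z_1$, and $F\circ\beta=\beta\circ P_1$ near $z_1$. Let $X$ be the component of $\Br$ containing $x_0=\widehat\beta(z_1)$, and write $\pi|_X=(h_1,h_2)$. Both functions are non-constant, since $h_1\circ\widehat\beta=\mathrm{id}$ and $h_2\circ\widehat\beta=\phi$. By Lemma~\ref{lift}, $F\circ\pi|_X$ lifts to a holomorphic map $g:X\to\Br$. Uniqueness of lifts gives
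\[
g\circ\widehat\beta=\widehat\beta\circ P_1\qquad\text{near }z_1 .
\]
Thus $g$ fixes $x_0$ with multiplier $1$, and $g$ is not the identity. By connectedness $g(X)\subset X$, and the relation $\pi\circ g=F\circ\pi$ reads $h_i\circ g=P_i\circ h_i$.

\medskip
\noindent\textbf{Step 2: $X\cong\C$, and $g$ is a polynomial of degree at least $2$.}
If the universal cover of $X$ were the disk, then $g$ would lift to a self-map of the disk fixing $0$ with derivative $1$. By the Schwarz lemma this lift, and hence $g$, would be the identity. Moreover, $X$ is not compact, because $h_1$ is non-constant. So we may identify $X$ with $\C$ or $\C^*$.

For all but countably many $x\in X$, neither $h_i(x)$ is a critical value of the corresponding $P_i$. For such $x$, the map $F$ is locally biholomorphic at each of the finitely many points of $F^{-1}(\pi(x))$, and any branch in $g^{-1}(x)$ is the image of the branch $x$ under one of the resulting local inverses. So $g^{-1}(x)$ is finite. By Picard's theorem, $g$ has no essential singularity, and is therefore rational.

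If $X=\C^*$, then $g(t)=\alpha t^k$ with $k\in\mathbb{Z}$. The multiplier at $x_0$ is then $k$, so $k=1$ and $g$ is the identity, a contradiction. Hence $X=\C$ and $g$ is a polynomial. Its degree $\delta$ is at least $2$, since an affine map with a fixed point of multiplier $1$ is the identity.

\medskip
\noindent\textbf{Step 3: The entire functions $h_i$ are polynomials.}
More general statements are known \cite{Er,BE}, but here a short argument suffices. The set $E=h_i^{-1}(K(P_i))$ is closed and satisfies $g^{-1}(E)=E$. Let $\psi$ be the B\"ottcher map of $g$ from Section~\ref{prelim}, and suppose that $\psi(w_0)\in E$ for some $|w_0|>R$. Whenever $j,k\geq0$ and $\zeta^{\delta^j}=1$, we have
\[
g^{\circ j}\bigl(\psi(\zeta w_0^{\delta^k})\bigr)=g^{\circ(j+k)}(\psi(w_0))\in E,
\]
so $\psi(\zeta w_0^{\delta^k})\in E$. These $\zeta$ are dense in the unit circle. Hence $E$ contains the Jordan curves $\psi(\{|w|=|w_0|^{\delta^k}\})$, whose interiors exhaust $\C$. Since $h_i$ is bounded on $E$, the maximum principle and Liouville's theorem make it constant, a contradiction. Thus $h_i$ omits the infinite set $K(P_i)$ near infinity, and by Picard's theorem it is a polynomial.
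\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{global}, applied to $P_i=f_i^{\circ n_i}$, gives non-constant polynomials with $h_i\circ g=f_i^{\circ n_i}\circ h_i$. By Section~\ref{prelim}, the orbit of $0$ under each $f_i$ is infinite. Lemma~\ref{rigidity} now shows that $d_1=d_2$ and that $f_1$ is affinely conjugate to $f_2$.
\end{proof}

\end{document}
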